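# Fibres of the triangle map in all dimensions: a complete criterion and the exact size of the non-uniqueness set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assaf et al. determined when a planar triangle sequence describes a point and when it describes a segment. For the $d$-dimensional triangle map, we determine the dimension of the set described by every sequence. We show that for each $1\le j\le d-1$, the points whose sequence describes a $j$-simplex form a set of Hausdorff and packing dimension exactly $d-\frac1{d+1}$. This proves a strong form of a conjecture of Garrity and Lehmann Duke. In the plane, the non-uniqueness set has dimension $5/3$, and uniqueness is decided by an explicit series in the digits. We also strengthen topological mixing to exponential mixing, in every dimension.

## 1. Introduction

Fix $d\ge2$ and let $\Delta=\{x\in\mathbb R^d:1\ge x_1\ge\dots\ge x_d\ge0\}$. For $x_d>0$ the triangle map is
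$$T(x)=\frac1{x_1}\,(x_2,\dots,x_d,\;1-x_1-bx_d),\qquad b=\Big\lfloor\frac{1-x_1}{x_d}\Big\rfloor .$$
For $d=2$ this is Garrity's map [G]. For general $d$ it is the version studied in [GL]. The successive digits $b_0,b_1,\dots$ form the *triangle sequence* of $x$. For an infinite sequence $\mathbf b$ of nonnegative integers, the *fibre* $F(\mathbf b)$ is the set of points with triangle sequence $\mathbf b$.

Put $q_{-d}=\dots=q_{-1}=w_{-1}=1$, and for $m\ge0$ put
$$q_m=b_mq_{m-d}+w_{m-1},\qquad w_m=q_m+q_{m-d},\qquad \lambda_m=\frac{w_{m-1}}{q_m}\in(0,1].$$

### Previous results

For $d=2$, Assaf, Chen, Cheslack-Postava, Cooper, Diesl, Garrity, Lepinski and Schuyler [A] proved that $F(\mathbf b)$ is a segment if $\prod_{m>N}(1-\lambda_m)>0$ for some $N$, and a point otherwise. (Their $\lambda_n$ is our $\lambda_{n+1}$.) They also proved that $T$ is topologically mixing. Messaoudi, Nogueira and Schweiger [MNS] proved that almost every point is determined by its sequence and that $T$ is ergodic. Bonanno and Del Vigna [BD] studied the segment case further. Fougeron and Skripchenko [FS] proved simplicity of the Lyapunov spectrum, using a mixing induced map.

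For general $d$, Garrity and Lehmann Duke [GL] proved that $F(\mathbf b)$ is a point if infinitely many blocks of $d-1$ consecutive digits are bounded by a fixed constant. They deduced almost everywhere uniqueness and ergodicity. The invariant measure and natural extension are studied further in [S] and [FG]. The introduction of [GL] conjectures that nested cells can intersect in simplices of every dimension from $1$ to $d-1$, with no vertex fixed.

I know of no earlier necessary and sufficient criterion for $d\ge3$. I also know of no computation of the dimension of the non-uniqueness set, or of a mixing rate for $T$, even for $d=2$.

### New results

For $I\subset\mathbb Z/d$ and $m\ge N\ge0$, define $U_{N,m}(I)$ by $U_{N,N}(I)=1$ and the following recursion, in which $r=m\bmod d$:
$$U_{N,m}(I)=\begin{cases}
U_{N,m-1}(I),& r\notin I,\\
(1-\lambda_m)\,U_{N,m-1}(I),& r\in I,\ r-1\in I,\\
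(1-\lambda_m)\,U_{N,m-1}(I)+\lambda_m U_{N,m-1}\big((I\setminus\{r\})\cup\{r-1\}\big),& r\in I,\ r-1\notin I.
\end{cases}$$

**Theorem 1 (complete criterion).** For every $\mathbf b$, the fibre $F(\mathbf b)$ is a nonempty simplex of dimension at most $d-1$. For $2\le k\le d$ the limit
$$\pi_k=\lim_{N\to\infty}\lim_{m\to\infty}\max_{|I|=k}U_{N,m}(I)$$
exists. It equals $1$ if $\dim F(\mathbf b)\ge k-1$, and $0$ otherwise. Thus
$$\dim F(\mathbf b)=\pi_2+\dots+\pi_d,$$
and $\mathbf b$ describes a unique point if and only if $\pi_2=0$.

Since $U_{N,m}(\mathbb Z/d)=\prod_{N<j\le m}(1-\lambda_j)$, the case $d=2$ is the criterion of [A].

**Theorem 2 (series tests).**

(a) Let $B(\mathbf b)=\{r\in\mathbb Z/d:\sum_{m\equiv r}\lambda_m<\infty\}$. If $B(\mathbf b)\neq\emptyset$, then $\dim F(\mathbf b)=|B(\mathbf b)|-1$.

(b) If infinitely many digits vanish, then $\dim F(\mathbf b)<d-1$. Otherwise choose $N$ with $b_m\ge1$ for $m\ge N$. Let $Q_m=b_mb_{m-d}b_{m-2d}\cdots$, where the product runs over indices $\ge N$ and an empty product is $1$. Then
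$$\dim F(\mathbf b)=d-1\iff\sum_{m\ge N}\frac{Q_{m-1}}{Q_m}<\infty .$$

Let $E_j$ be the union of all fibres of dimension $j$. The set of points not determined by their infinite triangle sequence is $E=E_1\cup\dots\cup E_{d-1}$.

**Theorem 3 (size of the non-uniqueness set).** For every $1\le j\le d-1$ and every nonempty relatively open $V\subset\Delta$,
$$\dim_H(E_j\cap V)=\dim_P(E_j\cap V)=d-\frac1{d+1}.$$
In particular, $E$ has Hausdorff and packing dimension $5/3$ when $d=2$.

So every $E_j$ is nonempty. No point is a vertex of infinitely many of the nested cells of a sequence (see §2). Hence Theorem 3 proves the conjecture of [GL].

**Theorem 4 (exponential mixing).** The map $T$ is exact with respect to its unique absolutely continuous invariant probability measure $\mu$, which is equivalent to Lebesgue measure. For every Hölder function $f$ on $\Delta$ there are $C>0$ and $\tau<1$ such that
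$$\Big|\int f\cdot (g\circ T^n)\,d\mu-\int f\,d\mu\int g\,d\mu\Big|\le C\tau^n\|g\|_\infty\qquad(g\in L^\infty,\ n\geq 0).$$
The Birkhoff sums of $f$ satisfy the central limit theorem, possibly with zero variance.

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Cells and fibres

The sequence $q_m$ is nondecreasing and tends to infinity, and
$$q_m\le w_m\le2q_m,\qquad \frac{q_{m-1}}{q_m}\le\lambda_m\le\frac{2q_{m-1}}{q_m}.\tag{1}$$

We use the vertex recursion of [A, GL]. For $0\le i\le d$, let $A_i\in\mathbb Z^{d+1}$ consist of $i+1$ ones followed by zeros. Put $X_{i-d}=A_i$ for $i<d$, put $W_{-1}=A_d$, and set
$$X_m=b_mX_{m-d}+W_{m-1},\qquad W_m=X_m+X_{m-d}\qquad(m\ge0).$$
Write $X_m=q_m(1,p_m)$ and $W_m=w_m(1,v_m)$ with $p_m,v_m\in\mathbb R^d$. The *cell* $C_m$ is the simplex with vertices $p_{m-d+1},\dots,p_m,v_m$. The recursion gives $\Delta=C_{-1}\supset C_0\supset C_1\supset\cdots$.

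The vectors $X_{m-d+1},\dots,X_m,W_m$ form a basis of $\mathbb Z^{d+1}$, so
$$\operatorname{vol}C_m=\frac1{d!\,q_{m-d+1}\cdots q_m\,w_m}.\tag{2}$$
These vectors are primitive and their first coordinates tend to infinity. Hence no point is a vertex of infinitely many $C_m$.

Given $\mathbf b$ and $x\in\mathbb R^d$, put $x_0=1$ and define $x_{d+1},x_{d+2},\dots$ by
$$x_m=x_{m+1}+b_mx_{m+d}+x_{m+d+1}\qquad(m\ge0).\tag{3}$$
Then, for $m\ge-1$,
$$(1,x)=\sum_{j=m-d+1}^m(x_{j+d}-x_{j+d+1})X_j+x_{m+d+1}W_m.\tag{4}$$
This is clear for $m=-1$, and the induction step is the identity
$$(x_m-x_{m+1})X_{m-d}+x_{m+d}W_{m-1}=(x_{m+d}-x_{m+d+1})X_m+x_{m+d+1}W_m .$$

Thus $x\in C_m$ if and only if $x_{m+1}\ge\dots\ge x_{m+d+1}\ge0$. The set of points with initial digits $b_0,\dots,b_m$ therefore lies between $\operatorname{int}C_m$ and $C_m$. Points with terminating sequence lie on countably many hyperplanes.

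Suppose $x\in\bigcap_mC_m$. Then $(x_m)$ is nonnegative and nonincreasing. If $x_n=0$, then (3) gives $x_{n-1}=0$, and eventually $x_0=0$, which is false. So all terms are positive, and (3) shows that they strictly decrease. Hence $x$ has sequence $\mathbf b$. This proves
$$F(\mathbf b)=\bigcap_mC_m.$$
In particular, $F=F(\mathbf b)$ is nonempty, compact and convex.

For a word $\omega=b_0\dots b_m$, let $h_\omega:\Delta\to C_m$ be the projective bijection induced by
$$(A_0,\dots,A_d)\mapsto(X_{m-d+1},\dots,X_m,W_m).$$
By (4), it is the inverse branch of $T^{m+1}$ belonging to $\omega$. Its Jacobian is $\ell_\omega^{-(d+1)}$, where $\ell_\omega$ is the affine function with values $q_{m-d+1},\dots,q_m,w_m$ at the vertices of $\Delta$.

Put $\delta_m=q_{m-d+1}/q_m$ and $\eta_m=q_{m-d-1}/q_m\le\delta_m$. For $m\ge1$ the recursion reads
$$\begin{aligned}p_m&=(1-\lambda_m)p_{m-d}+\lambda_mv_{m-1}\\&=(1-\lambda_m)p_{m-d}+\lambda_mp_{m-1}+\eta_m(p_{m-d-1}-p_{m-1}).\end{aligned}\tag{5}$$

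A nested intersection of simplices is a simplex, by a theorem of Borovikov [Bo]. We need slightly more.

**Lemma 5.** $F$ is a simplex of dimension at most $d-1$. Each vertex $e$ of $F$ satisfies $\operatorname{dist}(e,\{p_{m-d+1},\dots,p_m\})\to0$.

*Proof.* Let $e$ be an extreme point of $F$ and let $\varepsilon>0$. Suppose that for each $m$ we write $e$ as a convex combination of $d+1$ points of $C_{m-1}$. Then the total weight on points at distance $\ge\varepsilon$ from $e$ tends to $0$. Otherwise a subsequential limit would express $e$ as a convex combination of points of $F$, with positive weight on a point other than $e$.

Apply this first to barycentric coordinates in $C_m$. Let $e_1,\dots,e_n$ be distinct extreme points, and take $\varepsilon$ less than half their least distance. Let $\varphi_j$ be the sum of the barycentric coordinates belonging to vertices of $C_m$ within $\varepsilon$ of $e_j$. The $\varphi_j$ are affine, are nonnegative on $C_m$, and have sum at most $1$ there. For large $m$ we have $\varphi_i(e_i)>1/2$. So the matrix $(\varphi_j(e_i))$ is strictly diagonally dominant, hence invertible, and the $e_i$ are affinely independent. Thus $F$ is a simplex. It has volume zero by (2).

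Next, $v_m$ is a convex combination of $p_m$ and $p_{m-d}$, with weight at least $1/2$ on $p_m$. So $e$ is a convex combination of $p_{m-d},\dots,p_m$, with weight at least $1/2$ on the last $d$ points. The first paragraph now gives the second assertion. ∎

The next lemma is a quantitative form of the contraction argument in [GL, §3].

**Lemma 6.** If $F$ is not a point, then $\sum\delta_m<\infty$. In particular, $q_m^{1/m}\to\infty$.

*Proof.* Let $m\ge d-1$. By the recursion, each of $X_{m-d+1},\dots,X_m,W_m$ equals $X_{m-d+1}$ plus a nonnegative combination of $X_{m-2d+1},\dots,X_{m-d}$. Each has first coordinate at most $2q_m$. Since $p_{m-d+1}\in C_{m-d}$, we get
$$C_m\subset\tfrac{\delta_m}2\,p_{m-d+1}+\big(1-\tfrac{\delta_m}2\big)C_{m-d}.$$
Hence $\operatorname{diam}C_m\le(1-\delta_m/2)\operatorname{diam}C_{m-d}$. If $\sum\delta_m$ diverges, it diverges on some residue class modulo $d$, and the diameters tend to zero. The last assertion follows from $q_m/q_{m-d+1}\to\infty$. ∎

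## 3. Proof of Theorem 1

We compare (5) with a Markov chain on $\mathbb Z/d$. The general link between inhomogeneous Markov chains and the vertices of a limiting polytope belongs to the decomposition–separation theory of Blackwell and Sonin; see [BM]. The argument below is direct.

Place independent walkers on the sites of $I$, and perform steps $j=m,m-1,\dots,N+1$ in that order. At step $j$, a walker at site $j\bmod d$ moves to site $j-1$ with probability $\lambda_j$. All other walkers stay where they are. Conditioning on the first step shows that $U_{N,m}(I)$ is the probability that no two walkers ever share a site.

Fix $k\ge2$ and write $u(N,m)=\max_{|I|=k}U_{N,m}(I)$. The Markov property gives
$$u(N,m)\le u(N,n)\,u(n,m)\qquad(N\le n\le m).\tag{6}$$
So $u(N,m)$ decreases in $m$ to a limit $u(N)$, and $u(N)\le u(N,n)u(n)$. If some $u(N)$ is positive, letting $n\to\infty$ gives $u(n)\to1$. Therefore $\pi_k$ exists and lies in $\{0,1\}$, and it equals $1$ exactly when some $u(N)$ is positive.

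**The case $\sum\delta_m=\infty$.** Here $F$ is a point by Lemma 6, so we must show $\pi_k=0$. Up to the first collision, the walks can be generated with one coin per step. If the coins at steps $m,\dots,m-d+2$ all say "move", every walker is carried to site $m-d+1$, so a collision occurs. By (1), this event has probability at least $\delta_m$. Thus $u(m-d+1,m)\le1-\delta_m$. Applying (6) along a residue class on which $\sum\delta_m$ diverges gives $\pi_k=0$.

From now on assume $\sum\delta_m<\infty$. Then $\zeta_N:=\sum_{j>N}\eta_j\to0$. For $r\in\mathbb Z/d$, let $P_m(r)$ be the point $p_j$ with $m-d<j\le m$ and $j\equiv r$.

**If $\dim F\ge k-1$, then $\pi_k=1$.** Let
$$D(z_1,\dots,z_k)=c\,\|(1,z_1)\wedge\dots\wedge(1,z_k)\|,$$
with $c$ chosen so that $D\le1$ on $\Delta^k$. Let $D_m(I)$ be its value on the points $P_m(r)$, $r\in I$.

Substitute the second line of (5) into the wedge product. The term $\lambda_mp_{m-1}$ contributes zero when $m-1\in I$. So $D_m(I)$ is at most the right side of the recursion defining $U$, with $D_{m-1}$ in place of $U_{N,m-1}$, plus $2\eta_m$. By induction,
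$$D_m(I)\le U_{N,m}(I)+2\zeta_N .$$
Choose $k$ distinct vertices $e_1,\dots,e_k$ of $F$. Lemma 5 gives
$$\liminf_m\max_{|I|=k}D_m(I)\ge D(e_1,\dots,e_k)>0.$$
Hence $u(N)>0$ for large $N$.

**If $\dim F<k-1$, then $\pi_k=0$.** Take any $N$ with $\zeta_N<1/(4d^2)$. Let $\Phi:\mathbb R^d\to\mathbb R^{\mathbb Z/d}$ be the affine map that sends $P_N(r)$ to the $r$-th unit vector and satisfies $\Phi(v_N)=\Phi(p_N)$. It sends $C_N$ into the set of probability vectors.

Let $\nu_{m,r}$ be the law, after steps $m,\dots,N+1$, of a walker started at $r$. We claim that
$$\|\Phi(P_m(r))-\nu_{m,r}\|_\infty\le\zeta_N .$$
The two vectors agree for $m=N$, and by (5) they obey the same averaging recursion up to an error. The error is zero for $m=N+1$, by the first line of (5). It is at most $\eta_m$ for $m\ge N+2$, by the second line. This proves the claim.

For large $m$, choose points $z_r\in F$ with $\|\Phi(P_m(r))-\Phi(z_r)\|_\infty<1/(4d^2)$. Each $z_r$ has barycentric weight at least $1/d$ on some vertex of $F$.

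Let $|I|=k$. Since $F$ has fewer than $k$ vertices, two distinct sites $r,r'\in I$ have such weight on the same vertex $e$. Some entry of $\Phi(e)$, say the $s$-th, is at least $1/d$. Therefore
$$\nu_{m,r}(s),\ \nu_{m,r'}(s)\ \ge\ \frac1{d^2}-\frac2{4d^2}=\frac1{2d^2}.$$
The two walkers both end at $s$ with probability at least $1/(4d^4)$. So $u(N)\le1-1/(4d^4)$ for all large $N$, and $\pi_k=0$. ∎

## 4. Proof of Theorem 2, and examples

**(a)** Write $B=B(\mathbf b)$. By (5), $|p_m-p_{m-d}|\le C\lambda_m$. So $p_m$ converges along each residue class in $B$.

Suppose $r\notin B$ and $p_m\to P$ along the class $r-1$. Then $v_{m-1}\to P$ for $m\equiv r$, and
$$|p_m-P|\le(1-\lambda_m)|p_{m-d}-P|+\lambda_m|v_{m-1}-P|.$$
Since $\sum_{m\equiv r}\lambda_m=\infty$, it follows that $p_m\to P$ along the class $r$ too.

Going round $\mathbb Z/d$, we see that $(p_m)$ has at most $|B|$ limit points. Lemma 5 gives $\dim F\le|B|-1$. For $|B|\ge2$, the reverse inequality follows from Theorem 1 and
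$$U_{N,m}(B)\ge\prod_{N<j\le m,\ j\bmod d\in B}(1-\lambda_j).$$

**(b)** By Theorem 1 with $k=d$, we have $\dim F=d-1$ if and only if $\sum\lambda_m<\infty$. If $b_m=0$ then $\lambda_m=1$, which proves the first assertion.

For the second, put $z_m=q_m/Q_m$ and $s_m=Q_{m-1}/Q_m$. For $m\ge N$ we have $\lambda_m<1$ and
$$z_{m-d}=(1-\lambda_m)z_m,\qquad z_m\le z_{m-d}+2s_mz_{m-1}.$$
In particular $z_m\ge1$. If $\sum\lambda_m<\infty$, the first relation shows that $z_m$ is bounded. If $\sum s_m<\infty$, the second gives $\max_{j\le m}z_j\le(1+2s_m)\max_{j<m}z_j$, so again $z_m$ is bounded. When $z_m$ is bounded, (1) gives $\lambda_m\asymp s_m$. Hence the convergence of either series implies that of the other. ∎

**Examples.**

1. For $d=2$, the series in (b) is the Stern–Stolz series of the ordinary continued fraction $b_N/(1+b_{N+1}/(1+\cdots))$. By the Seidel–Stern theorem, an eventually positive triangle sequence describes a unique point if and only if this continued fraction converges.

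2. Let $b_m=(m+1)^p$, with $p$ a positive integer. Then $Q_m/Q_{m-1}\asymp m^{p/d}$, so $\dim F=d-1$ exactly when $p>d$. In the plane, the squares give a point, as shown in [A], while the cubes give a segment.

3. Let $d=2$ and $b_{2i}=b_{2i+1}\ge1$ for all $i$. Then $Q_{2i}=Q_{2i+1}$, so $F$ is a point however fast the digits grow. No lower bound on growth forces non-uniqueness.

4. For $d=3$, the condition $B(\mathbf b)=\emptyset$ does not force uniqueness. Take $b_m=0$ for odd $m$. For even $m$, take $b_m$ so large that $\lambda_m\le2^{-m}$. Then $B(\mathbf b)=\emptyset$ and $\pi_3=0$. But for even $m\geq N+2$,
$$U_{N,m}(\{m,m-1\})=(1-\lambda_m)\,U_{N,m-2}(\{m-2,m-3\}).$$
So $\pi_2=1$ and $F$ is a segment. Thus the series in Theorem 2(a) cannot replace the recursion in Theorem 1.

## 5. The upper bound in Theorem 3

Let $\mathbb P$ be normalized Lebesgue measure on $\Delta$, and regard $b_m$ and $q_m$ as random variables.

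By (4), the part of a cell $C_{m-1}$ on which $b_m\ge n$ is contained in, and has full measure in, the simplex whose vertices correspond to the lattice basis
$$X_{m-d},\ \dots,\ X_{m-1},\ W_{m-1}+nX_{m-d}.\tag{7}$$
As in (2), the relative volume of this simplex in $C_{m-1}$ is $w_{m-1}/(w_{m-1}+nq_{m-d})$. Take the least $n\ge0$ for which this denominator is at least $tq_{m-1}$. We obtain
$$\mathbb P(q_m\ge tq_{m-1}\mid b_0,\dots,b_{m-1})\le 2/t\qquad(t>0).\tag{8}$$
For $0<\theta<1$, the conditional expectation of $(q_m/q_{m-1})^\theta$ is therefore at most a constant $\kappa_\theta$. Hence $\mathbb E\,q_m^\theta\le\kappa_\theta^{m+1}$.

For $a>1$ and $m_0\ge1$, let $Z(a,m_0)$ be the set of points with infinite sequence such that $q_m\ge a^m$ for all $m\ge m_0$. By Lemma 6, $E\subset\bigcup_{m_0}Z(a,m_0)$ for every $a$.

Fix $m\ge m_0$ and put $R=a^m$. Consider all words $b_0\dots b_{j-1}$ with $0\le j\le m$ and $q_{j-1}<R$. For each such word, let $n\ge0$ be least with $w_{j-1}+nq_{j-d}\ge R$. Let $S$ be the corresponding simplex (7), with $j$ in place of $m$.

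These simplices cover $Z(a,m_0)$. At almost every point of $S$, the index $j$ is the first with $q_j\ge R$. So the simplices have disjoint interiors, and
$$\sum_S\operatorname{vol}S\le\mathbb P(q_m\ge R)\le\kappa_\theta^{m+1}a^{-m\theta}.$$

All first coordinates in the basis of $S$ are at most $2R$, by (1) and the minimality of $n$. Hence $\operatorname{vol}S\ge cR^{-(d+1)}$. The inradius of $S$ equals $d\operatorname{vol}S/\operatorname{area}(\partial S)$, so it is also at least $cR^{-(d+1)}$. The $R^{-(d+1)}$-neighbourhood of $S$ therefore lies in a bounded dilate of $S$ about its incentre, and has volume at most $C\operatorname{vol}S$.

Consequently, for every $m\ge m_0$, the $a^{-m(d+1)}$-neighbourhood of $Z(a,m_0)$ has volume at most $C\kappa_\theta^{m+1}a^{-m\theta}$. This bounds the upper box dimension:
$$\overline{\dim}_B\,Z(a,m_0)\le d-\frac{\theta-\log\kappa_\theta/\log a}{d+1}.$$
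Packing dimension is countably stable and is at most upper box dimension. Letting $a\to\infty$ and then $\theta\to1$ gives
$$\dim_HE\le\dim_PE\le d-\frac1{d+1}.\tag{9}$$

## 6. The lower bound in Theorem 3

We prescribe the ratios $\rho_m=x_{m+1}/x_m$ of the remainders in (3), computed with the digits of $x$ itself. Fix $B\subset\mathbb Z/d$ with $|B|=j+1$. For a large constant $M$, put
$$\varepsilon_m=\begin{cases}(m+M)^{-2},&m\bmod d\in B,\\(m+M)^{-1/2},&m\bmod d\notin B,\end{cases}\qquad J_m=[\varepsilon_m,2\varepsilon_m].$$
We take $M\ge64$, so that $\varepsilon_m\le1/8$. Let $K$ be the set of points with infinite sequence such that $\rho_m\in J_m$ for all $m\ge0$.

**Lemma 7.** If $x\in K$ has sequence $\mathbf b$, then $B(\mathbf b)=B$. Hence $K\subset E_j$.

*Proof.* Put $y_m=q_mx_{m+d}>0$ for $m\ge-d$. The first coordinate of (4) gives $(1-\rho_{m+d})y_m\le1$, so $y_m\le2$. For $m\ge0$ put
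$$\sigma_m=\frac{x_{m+1}+x_{m+d+1}}{x_m}\in[\rho_m,2\rho_m],\qquad f_m=w_{m-1}x_{m+d}=\lambda_my_m.$$
Note that $\sigma_m\le1/2$. From (3), (1) and the recursion for $q_m$,
$$y_m=(1-\sigma_m)y_{m-d}+f_m,\qquad \rho_{m+d-1}y_{m-1}\le f_m\le2\rho_{m+d-1}y_{m-1}.\tag{10}$$

We first show that $\sum f_m<\infty$. Summing over $m\ge0$, set
$$\mathrm{In}(r)=\sum_{m\equiv r}f_m,\qquad \mathrm{Out}(r)=\sum_{m\equiv r}\sigma_my_{m-d}.$$
Telescoping the identity in (10) gives $\mathrm{Out}(r)\le2+\mathrm{In}(r)$. The upper bound in (10) gives $\mathrm{In}(r+1)\le2\,\mathrm{Out}(r)$. For $r\in B$, the sum $\mathrm{Out}(r)$ is finite by the choice of $\varepsilon_m$. Going round $\mathbb Z/d$, we find that all these sums are finite.

Let $r\in B$. Since $y_m\ge(1-\sigma_m)y_{m-d}$ and $\sum_{m\equiv r}\sigma_m<\infty$, the numbers $y_m$ are bounded away from zero on the class $r$. Hence $\sum_{m\equiv r}\lambda_m=\sum_{m\equiv r}f_m/y_m<\infty$.

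Let $r\notin B$. By (10), $y_m\ge cm^{-2}y_{m-1}$ for $m\geq1$. Going back at most $d-1$ steps to a class in $B$ gives $y_m\ge cm^{-2d}$. Also $1-\lambda_m=(1-\sigma_m)y_{m-d}/y_m>0$. So for $m\equiv r$,
$$\prod_{0\le i\le m,\ i\equiv r}(1-\lambda_i)\le\frac2{y_m}\prod_{0\le i\le m,\ i\equiv r}(1-\sigma_i)\le Cm^{2d}e^{-c\sqrt m}\longrightarrow0.$$
All factors are positive, so $\sum_{m\equiv r}\lambda_m=\infty$. Thus $B(\mathbf b)=B$, and Theorem 2(a) gives $x\in E_j$. ∎

**Lemma 8.** If $M$ is large enough, then $\dim_HK\ge d-\frac1{d+1}$.

*Proof.* The ratios $(\rho_0,\dots,\rho_{d-1})\in(0,1)^d$ are smooth coordinates on $\operatorname{int}\Delta$. In terms of the ratios, (3) becomes
$$g_m:=\frac{1-\rho_m}{\rho_m\rho_{m+1}\cdots\rho_{m+d-1}}=b_m+\rho_{m+d}.$$
Thus $b_m$ and $\rho_{m+d}$ are the integer and fractional parts of $g_m$.

Fix any $\rho_i\in J_i$ for $0\le i\le d-2$, and use $t=\log\rho_{d-1}\in\log J_{d-1}$ as a parameter. We construct a Cantor set of parameters, of dimension at least $d/(d+1)$, all of which give points of $K$. Write $\xi_i=\log\rho_i$, let primes denote derivatives in $t$, and put
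$$G_m=\frac1{\varepsilon_m\cdots\varepsilon_{m+d-1}},\qquad\Lambda_m=\frac{G_m}{\varepsilon_{m+d}},\qquad n_m=\lfloor2^{-d-3}G_m\rfloor .$$
These quantities are large, uniformly in $m$, when $M$ is large.

*Construction.* We define closed intervals of level $m$, on each of which:

- (i) $b_0,\dots,b_{m-1}$ are constant, and $\rho_i\in J_i$ for $i\le m+d-1$;
- (ii) $\xi_{m+d-1}$ is a diffeomorphism onto $\log J_{m+d-1}$;
- (iii) $|\xi_i'|\le\frac15|\xi_{i+1}'|$ for $i<m+d-1$.

The interval $\log J_{d-1}$ is the only interval of level $0$. It satisfies (iii) because $\xi_i'=0$ for $i\le d-2$.

On an interval of level $m$ we have $2^{-d-1}G_m\le g_m\le G_m$ and
$$(\log g_m)'=-\frac{\xi_m'}{1-\rho_m}-\xi_{m+1}'-\dots-\xi_{m+d-1}' .$$
By (iii), the terms before the last have total absolute value at most $2\sum_{i\ge1}5^{-i}|\xi'_{m+d-1}|=\frac12|\xi'_{m+d-1}|$. Therefore
$$\tfrac12|\xi_{m+d-1}'|\le|(\log g_m)'|\le\tfrac32|\xi_{m+d-1}'|.\tag{11}$$
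So $g_m$ is monotone. By (ii), its maximum is at least $\sqrt2$ times its minimum. Its range thus has length at least $(\sqrt2-1)2^{-d-1}G_m$, and contains $n_m$ intervals $[b,b+1]$ with $b$ an integer.

Choose $n_m$ such integers $b$. Take the intervals $g_m^{-1}(b+J_{m+d})$ as the children, of level $m+1$. They satisfy (i) and (ii). On a child, $\xi_{m+d}'=(g_m/\rho_{m+d})(\log g_m)'$, so (11) gives
$$5\le2^{-d-3}\Lambda_m\le\frac{|\xi'_{m+d}|}{|\xi'_{m+d-1}|}\le2\Lambda_m.\tag{12}$$
This proves (iii). By (i), every parameter in the limiting Cantor set gives a point of $K$.

*Dimension.* By (11) and (12), $|g_m'|\le\prod_{i\le m}(2\Lambda_i)$ on each interval of level $m$. The sets $b+J_{m+d}$ are at least $1/2$ apart. So distinct children are separated by at least
$$\Gamma_m=\tfrac12\prod_{i\le m}(2\Lambda_i)^{-1}.$$
Since $\Gamma_m$ decreases, any two intervals of level $m+1$ are separated by at least $\Gamma_m$.

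Distribute unit mass equally among children. A set with diameter in $[\Gamma_{m+1},\Gamma_m)$ meets at most one interval of level $m+1$, so it has mass at most $(n_0\cdots n_m)^{-1}$.

Let $\Sigma_m=\sum_{i\le m}\log(1/\varepsilon_i)\asymp m\log m$. Then
$$\log(n_0\cdots n_m)=d\,\Sigma_m+O(m),\qquad\log(1/\Gamma_{m+1})=(d+1)\Sigma_m+O(m).$$
By the mass distribution principle, the Cantor set has Hausdorff dimension at least $d/(d+1)$.

This holds for every $(\rho_0,\dots,\rho_{d-2})$ in a box of positive volume. The slicing inequality [M, Theorem 7.7] states that for $A\subset\mathbb R^{d-1}\times\mathbb R$ with vertical sections $A_z$, and $0\le s\le1$,
$$\int^*\mathcal H^s(A_z)\,dz\le C\,\mathcal H^{d-1+s}(A).$$
Applying it in the ratio coordinates gives $\dim_HK\ge d-1+\frac d{d+1}=d-\frac1{d+1}$. ∎

**Proof of Theorem 3.** By (9), $E$ is Lebesgue null. So $V$ contains a point determined by its infinite sequence, and hence contains a cell $h_\omega(\Delta)$. The projective map $h_\omega$ is bi-Lipschitz and sends $F(\mathbf b)$ onto $F(\omega\mathbf b)$. By Lemma 7, $h_\omega(K)\subset E_j\cap V$. Lemma 8 and (9) give the matching bounds. ∎

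For $d=1$, the expression $d-\frac1{d+1}$ equals $1/2$. This is Good's value [Go] for the dimension of the set of continued fractions whose digits tend to infinity.

## 7. Proof of Theorem 4

We induce on a cell contained in the interior of $\Delta$. This device, due to Avila, Gouëzel and Yoccoz, was applied to the planar triangle map in [FS]. The additional ingredient is an exponential tail for the return time, which follows from (8).

We use the following result of Young [Y, Theorems 1–4]. Let $Y$ have a countable generating partition $\{Y_i\}$, and let $R:Y\to\mathbb N$ be constant on each $Y_i$. Suppose that $T^R$ maps each $Y_i$ bijectively and nonsingularly onto $Y$, modulo null sets. Let $s(x,y)$ be the least $n\ge0$ such that $(T^R)^nx$ and $(T^R)^ny$ lie in different partition elements. Assume:

1. the values of $R$ have greatest common divisor $1$;
2. $\operatorname{vol}\{R>n\}$ decays exponentially;
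3. for some $\beta<1$, the Jacobian $J$ of $T^R$ satisfies $|J(x)/J(y)-1|\le C\beta^{s(T^Rx,T^Ry)}$ for $x,y$ in the same $Y_i$.

Then the map on the tower $\{(x,i):0\le i<R(x)\}$ has an exact invariant probability measure equivalent to the lifted volume. Bounded functions satisfying $|\varphi(x,i)-\varphi(y,i)|\le C\beta^{s(x,y)}$ have exponential decay of correlations against $L^\infty$, and satisfy the central limit theorem.

**The inducing set.** The matrix of the branch with digit $1$ acts by
$$A_i\mapsto A_{i+1}\ \ (i\le d-2),\qquad A_{d-1}\mapsto A_0+A_d,\qquad A_d\mapsto2A_0+A_d.$$
In the basis $(A_i)$ it is irreducible and has a positive diagonal entry, so some power $L$ is positive. Let $\gamma$ be the word consisting of $L$ ones. Then $h_\gamma(\Delta)\subset\operatorname{int}\Delta$.

Let $Y$ be the set of points whose sequence is infinite and begins with $\gamma$, and let $R$ be the first return time to $Y$. Partition $Y$ according to the word $\omega$ formed by the first $R$ digits. Each piece equals $h_\omega(Y)$, so it is mapped bijectively onto $Y$. The value $R=1$ occurs, which gives condition 1.

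**Tails.** Condition on any digits $b_0,\dots,b_{m-1}$. By (8), with probability at least $2^{-(d-1)}$ we have $q_i<4q_{i-1}$ for all $m\le i\le m+d-2$.

On this event, the numbers $q_{m-1},\dots,q_{m+d-2},w_{m+d-2}$ agree up to a factor $2\cdot4^{d-1}$. So the Jacobian of the inverse branch onto $C_{m+d-2}$ varies by a factor bounded in terms of $d$. The following $L$ digits then spell $\gamma$ with conditional probability at least $c$.

Thus each block of $d-1+L$ digits contains $\gamma$ with probability bounded below, whatever the earlier digits are. Condition 2 follows.

**Distortion.** Let $H$ be the Hilbert metric on $\operatorname{int}\Delta$. Every affine function $\ell$ that is positive on $\operatorname{int}\Delta$ satisfies $|\log\ell(x)-\log\ell(y)|\le H(x,y)$. Taking the coordinate functions gives $\|x-y\|_\infty\le H(x,y)$.

By Birkhoff's theorem [Bi], projective maps given by nonnegative matrices do not increase $H$. Those given by positive matrices are uniform contractions with bounded image. The first statement applies to every $h_\omega$, and the second to $h_\gamma$.

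A word with $n\ge1$ occurrences of $\gamma$ has at least $n/L$ disjoint occurrences. So there is $\beta<1$ such that two points whose sequences begin with such a word satisfy $H\le C\beta^n$. In particular, $H(x,y)\le C\beta^{s(x,y)}$ on $Y$. For $x,y$ in the piece $h_\omega(Y)$,
$$\Big|\log\frac{J(x)}{J(y)}\Big|=(d+1)\Big|\log\frac{\ell_\omega(T^Rx)}{\ell_\omega(T^Ry)}\Big|\le C\beta^{s(T^Rx,T^Ry)} .$$
This gives condition 3.

**Observables.** Suppose $s(x,y)\ge n\ge1$ and $0\le i<R(x)$. Then $T^ix$ and $T^iy$ share an initial word with at least $n$ occurrences of $\gamma$. If $f$ is $\alpha$-Hölder, it follows that $|f(T^ix)-f(T^iy)|\le C\beta^{\alpha n}$. So Young's theorem applies to $\varphi(x,i)=f(T^ix)$, with $\beta^\alpha$ in place of $\beta$.

Finally, project the tower measure to $\Delta$ by $(x,i)\mapsto T^ix$. The image $\mu$ is invariant, absolutely continuous and exact. It is equivalent to Lebesgue measure, because $T^L$ maps $Y$ nonsingularly onto almost all of $\Delta$. Being ergodic, it is the only absolutely continuous invariant probability measure. The correlation estimate and the central limit theorem pass to this factor. ∎

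Since $\mu$ has full support, Theorem 4 implies the topological mixing theorem of [A], now for every $d\ge2$.
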